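\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\allowdisplaybreaks

\begin{document}

\title[Regularity via one magnetic or one vorticity component]
{Regularity criteria for the 3D MHD and Navier--Stokes equations via one magnetic component or one vorticity component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study suitable weak solutions of the 3D MHD equations near a point where one magnetic component $b_3$ is bounded and stays away from zero. We prove that the point is regular if
$$
\nabla b_3\in L^\infty,\qquad \partial_tb_3-\Delta b_3\in L^q,\quad q>4 .
$$
No condition is imposed on the velocity, the pressure or the other magnetic components. For the Navier--Stokes equations we prove that a point is regular if one component of the vorticity is Lipschitz continuous and nonzero near it. The proofs integrate $u_3$ along magnetic field lines or vortex lines. For the MHD equations this is combined with the weighted energy method of Chae and Wolf and a logarithmic estimate for the vertical integral of the solution.
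\end{abstract}

\maketitle

\section{Introduction}

The motion of a viscous, incompressible, conducting fluid is described by the magnetohydrodynamics (MHD) equations
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\partial_t\bm u+\bm u\cdot\nabla\bm u-\Delta\bm u+\nabla\pi=\bm b\cdot\nabla\bm b,\\
&\partial_t\bm b+\bm u\cdot\nabla\bm b-\Delta\bm b=\bm b\cdot\nabla\bm u,\\
&\nabla\cdot\bm u=\nabla\cdot\bm b=0 .
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $\bm u=(u_1,u_2,u_3)$, the magnetic field $\bm b=(b_1,b_2,b_3)$ and the total pressure $\pi$. Both diffusion coefficients are equal to one, and $\bm\omega=\nabla\times\bm u$ is the vorticity. The basic theory of weak and strong solutions is due to G. Duvaut and J. L. Lions \cite{DL} and to M. Sermange and R. Temam \cite{ST}. We are interested in how little of the solution must be controlled in order to exclude a singularity.

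When $\bm b=0$, \eqref{MHD} is the Navier--Stokes system. J. Neustupa and P. Penel \cite{NP1} found that a bound on one velocity component is enough. D. Chae and J. Wolf \cite{CW} reached the whole subcritical Serrin range, and W. Wang, D. Wu and Z. Zhang \cite{WWZ} the critical Lorentz class
\begin{equation}\label{Lor}
u_3\in L^{p,1}_tL^q_x,\qquad \frac2p+\frac3q=1,\quad 3<q<\infty .
\end{equation}
For critical Sobolev and Besov spaces, see \cite{CZ,GXZ}.

Much less is known for the vorticity. Two components suffice by a theorem of D. Chae and H. J. Choe \cite{CC}. The criteria involving $\omega_3$ either add a condition on $u_3$ or its derivatives \cite{PP,Zh}, or replace $\bm\omega$ by a nonlocal spectral projection \cite{NP2}. Whether $\omega_3$ alone controls regularity is a long-standing question, and we know of no published criterion of this kind at any level of smoothness. The closest result is due to Z. Lei, X. Ren and G. Tian \cite{LRT}, who proved regularity under the cone condition
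\begin{equation}\label{cone}
|\bm\omega|\leqslant C(1+|\omega_3|).
\end{equation}
They asked what happens when the cone opens to the half space $\omega_3\geqslant0$ \cite[Remark 1.3]{LRT}.

When $\bm b\neq0$, Serrin's condition on $\bm u$ alone gives regularity \cite{HX1,Zhou}. H. Chen, C. Qian and T. Zhang \cite{CQZ} proved that it suffices to impose \eqref{Lor} on the two scalars $u_3$ and $b_3$; see \cite{Guo} for later variants. Their theorem is the starting point of this paper. All the criteria known to us restrict the velocity or the pressure. We show that, away from its zero set, the single scalar $b_3$ controls regularity, and that $\omega_3$ does the same for the Navier--Stokes equations.

We work in the following class, studied by C. He and Z. Xin \cite{HX2}.

\begin{defn}
A triple $(\bm u,\bm b,\pi)$ is a suitable weak solution of \eqref{MHD} in $\Omega_T=\Omega\times(-T,0)$ if
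\begin{enumerate}
\item $\bm u,\bm b\in L^\infty(-T,0;L^2(\Omega))\cap L^2(-T,0;H^1(\Omega))$ and $\pi\in L^{3/2}(\Omega_T)$;
\item \eqref{MHD} holds in $\mathcal D'(\Omega_T)$;
\item the density $e=|\bm u|^2+|\bm b|^2$ satisfies, in $\mathcal D'(\Omega_T)$,
$$
\partial_te-\Delta e+2|\nabla\bm u|^2+2|\nabla\bm b|^2+\nabla\cdot\big((e+2\pi)\bm u-2(\bm u\cdot\bm b)\bm b\big)\leqslant0 .
$$
\end{enumerate}
\end{defn}

For $z_0=(x_0,t_0)$ let $Q(z_0,r)=B(x_0,r)\times(t_0-r^2,t_0)$, and let $Q(r)=Q((0,0),r)$. A point $z_0\in\Omega\times(-T,0]$ is regular if $(\bm u,\bm b)$ is bounded in some $Q(z_0,r)$, and singular otherwise.

\begin{thm}\label{thm1}
Let $(\bm u,\bm b,\pi)$ be a suitable weak solution of \eqref{MHD} in $Q(1)$. Suppose that for some constants $c,M>0$ and $q>4$,
\begin{equation}\label{H1}
c\leqslant|b_3|\leqslant M,\quad|\nabla b_3|\leqslant M\ \text{ a.e. in }Q(1),\qquad\partial_tb_3-\Delta b_3\in L^q(Q(1)).
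\end{equation}
Then $(0,0)$ is a regular point.
\end{thm}

\begin{thm}\label{thm2}
Let $(\bm u,0,\pi)$ be a suitable weak solution of \eqref{MHD} in $Q(1)$. Suppose that for some constants $c,M>0$,
\begin{equation}\label{H2}
c\leqslant|\omega_3|\leqslant M,\quad|\nabla\omega_3|\leqslant M\ \text{ a.e. in }Q(1),\qquad\partial_t\omega_3\in L^4(Q(1)).
\end{equation}
Then $(0,0)$ is a regular point.
\end{thm}

\begin{rem}
Neither theorem assumes smallness or a Type I bound. The components $b_1,b_2$, respectively $\omega_1,\omega_2$, are unrestricted, so the field lines may be wound arbitrarily tightly. In particular, under \eqref{H2} intense vorticity would be nearly horizontal, which is the situation that \eqref{cone} forbids. Theorem \ref{thm2} answers the question of \cite{LRT} when $\omega_3$ is positive and Lipschitz continuous.
\end{rem}

\begin{rem}
The lower bound on $|b_3|$ cannot be removed from Theorem \ref{thm1} without proving regularity for all suitable weak solutions of the Navier--Stokes equations, since $\bm b=0$ satisfies the other hypotheses. We do not know whether the lower bound on $|\omega_3|$ can be removed from Theorem \ref{thm2}, so the one-component problem for the vorticity is solved here only in part. The hypotheses \eqref{H1} and \eqref{H2} are not scale invariant. Our results do not contain the theorem of \cite{CQZ}, and they do not decide whether $L^{p,1}_t$ can be replaced by $L^p_t$ in \eqref{Lor}.
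\end{rem}

Functions in the parabolic Sobolev space $W^{2,1}_q$, $q>5$, are continuous together with their spatial gradients. Rescaling small cylinders, we therefore deduce the following from Theorems \ref{thm1} and \ref{thm2}.

\begin{thm}\label{thm3}
Let $(\bm u,\bm b,\pi)$ be a suitable weak solution of \eqref{MHD} in $\Omega_T$, and let $\mathcal S\subset\Omega\times(-T,0]$ be its singular set.
\begin{enumerate}
\item If $b_3\in W^{2,1}_q(\Omega_T)$ for some $q>5$, then $b_3=0$ on $\mathcal S$.
\item If $\bm b=0$ and $\omega_3$ is Lipschitz continuous in $\Omega_T$, then $\omega_3=0$ on $\mathcal S$.
\end{enumerate}
\end{thm}

The idea is to read the third component of the induction equation,
\begin{equation}\label{ind}
\bm b\cdot\nabla u_3=\partial_tb_3-\Delta b_3+\bm u\cdot\nabla b_3,
\end{equation}
as an equation for $u_3$ at a fixed time, in the spirit of the Taylor--Proudman theorem. If $b_3\neq0$, the field lines are graphs over $x_3$ and they carry the area element $b_3\dd x_1\dd x_2$ from plane to plane. Hence $u_3$ on any horizontal plane is bounded by a vertical integral of $\bm u$, with a constant independent of $b_1$ and $b_2$. The conservation of flux through horizontal planes is also the starting point of \cite{LRT}, where it is used to bound the vorticity itself.

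This places $u_3$ in the scale-invariant space $L^4_tL^\infty_{x_3}L^4_{x_1,x_2}$. For the Navier--Stokes equations that is enough, because $\omega_3$ is bounded. For the MHD equations it is not, because the method of \cite{CW,WWZ,CQZ} needs summability over dyadic time intervals. We recover this summability up to the logarithm of the quantity being estimated, and the logarithm can be absorbed.

Section \ref{S2} fixes the notation and localizes the problem. Section \ref{S3} proves the key energy bound. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{S4}. Quoted results and auxiliary estimates are collected in the Appendix.

\section{Notation and Preliminaries}\label{S2}

We write $x=(x',x_3)$ with $x'=(x_1,x_2)$, and $U(\rho)=\{|x'|<\rho,\ |x_3|<\rho\}$. The norm of $L^p(\R^3)$ is $\|\cdot\|_p$, and
$$
\|f\|_{\alpha,\beta}=\big\|\,\|f(\cdot,x_3)\|_{L^\beta(\R^2)}\big\|_{L^\alpha(\R)} .
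$$
Thus the first index is vertical and the second is horizontal. Ladyzhenskaya's inequality in each horizontal plane gives
\begin{equation}\label{Lad}
\|f\|_{2,4}^2\leqslant C\|f\|_2\|\nabla f\|_2 .
\end{equation}
The Leray projection is denoted by $\mathbb P$ and the Riesz transforms by $\mathcal R_i$. The kernel $K_\sigma$ of $e^{\sigma\Delta}\mathbb P$ satisfies the classical Oseen bounds
\begin{equation}\label{Oseen}
|K_\sigma(x)|\leqslant C(\sqrt\sigma+|x|)^{-3},\qquad|\nabla K_\sigma(x)|\leqslant C(\sqrt\sigma+|x|)^{-4}.
\end{equation}

The next lemma is the localization procedure of \cite{NP1}, adapted to \eqref{MHD}.

\begin{lem}\label{loc}
Let $(\bm u,\bm b,\pi)$ be a suitable weak solution in $Q(1)$ which is singular at $(0,0)$. After a translation in time there are $t_*\in(-1,0)$, cylinders $U'=U(\rho')$ and $U=U(\rho)$ with $\rho'<\rho<\frac12$, and a pair $\bm V=(\bm v,\bm h)$ of solenoidal fields on $\R^3\times[t_*,0)$ with the following properties.
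\begin{enumerate}
\item The set $\overline U\times[t_*,0)$ lies in the translate of $Q(1)$, and $(\bm u,\bm b)$ has a singular point $(x_0,0)$ with $x_0\in U'$.
\item $\bm V=(\bm u,\bm b)$ in $U'$, $\bm V=0$ outside $U$, and $\bm V\in L^\infty(t_*,0;L^2)\cap L^2(t_*,0;H^1)$. If $\bm b=0$, then $\bm h=0$.
\item The fields $\bm u,\bm b,\bm V$ and all their spatial derivatives are continuous on $\overline U\times[t_*,0)$ and bounded on $(\overline U\setminus U')\times[t_*,0)$.
\item With $\Pi=\sum_{i,j}\mathcal R_i\mathcal R_j(v_iv_j-h_ih_j)$,
\begin{equation}\label{forced}
\left\{\begin{aligned}
&\partial_t\bm v+\bm v\cdot\nabla\bm v-\Delta\bm v+\nabla\Pi=\bm h\cdot\nabla\bm h+\bm f_1,\\
&\partial_t\bm h+\bm v\cdot\nabla\bm h-\Delta\bm h=\bm h\cdot\nabla\bm v+\bm f_2
\end{aligned}\right.
\end{equation}
in $\R^3\times(t_*,0)$. Here $\bm f_1,\bm f_2$ are solenoidal, and $\bm f=(\bm f_1,\bm f_2)$ satisfies
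$$
\phi(t):=\|\bm f(t)\|_{1,4}+\|\bm f(t)\|_{\infty,2}+\|\nabla\times\bm f_1(t)\|_2\in L^1(t_*,0).
$$
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{A1}, the images of the singular set $\mathcal S$ under the Lipschitz maps $\max(|x'|,|x_3|)$ and $t$ are Lebesgue null. Choose $\rho\in(0,\frac12)$ outside the first image and $\tau\in(-\frac12,0)$ outside the second. The set $\mathcal S\cap(\overline U\times[\tau,0])$ is compact and nonempty, and it lies in $U'\times(\tau,0]$ for some $\rho'<\rho$. Take a point of it with the smallest time coordinate, translate that time to $0$, and let $t_*$ be the translate of $\tau$. This gives (1).

Put $A=U\setminus\overline{U'}$. Lemma \ref{A3} gives (3) for $\bm u$ and $\bm b$. It also shows that $\pi$, $\partial_t\bm u$ and $\partial_t\bm b$ belong to $L^{3/2}(t_*,0;C^k(\overline A))$ for every $k$.

Let $\mathcal B$ be the Bogovskii operator of the Lipschitz domain $A$. It is a linear right inverse of the divergence on the functions in $C_c^\infty(A)$ with zero mean, it takes values in $C_c^\infty(A)$, and it is bounded from $H^k$ to $H^{k+1}$ for every $k$; see \cite[Section III.3]{Ga}. Take $\chi\in C_c^\infty(U)$ with $\chi=1$ near $\overline{U'}$, and set
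$$
\bm v=\chi\bm u-\mathcal B(\bm u\cdot\nabla\chi),\qquad\bm h=\chi\bm b-\mathcal B(\bm b\cdot\nabla\chi).
$$
Then (2) and (3) hold. The pair $(\bm v,\bm h)$ solves \eqref{forced} with the pressure $\chi\pi$ and with forces $\tilde{\bm f}_1,\bm f_2$ which are supported in $\overline A$ and belong to $L^{3/2}(t_*,0;C^k(\R^3))$ for every $k$. The second equation shows that $\bm f_2$ is solenoidal.

Applying $\mathbb P$ to the first equation, we obtain \eqref{forced} with the pressure $\Pi$ and the force $\bm f_1=\mathbb P\tilde{\bm f}_1$. Since
$$
|\bm f_1(x,t)|\leqslant C\|\tilde{\bm f}_1(t)\|_{C^1}(1+|x|)^{-3},\qquad\nabla\times\bm f_1=\nabla\times\tilde{\bm f}_1,
$$
the function $\phi$ is integrable.
\end{proof}

For the rest of the paper $\bm V$ is the field given by Lemma \ref{loc}. We set
$$
a(t)=\|v_3(t)\|_{\infty,4}+\|h_3(t)\|_{\infty,4},\qquad m(t)=\|\bm V(t)\|_{1,4},\qquad D(t)=\|\nabla\bm V(t)\|_2^2 .
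$$
As $\bm V$ is supported in $\overline U$, \eqref{Lad} gives $m^4\leqslant C\|\bm V\|_2^2D$. Hence
\begin{equation}\label{mL4}
D\in L^1(t_*,0),\qquad m\in L^4(t_*,0).
\end{equation}
As in \cite{CW}, we use the backward heat kernel in the vertical variable,
$$
\Phi_{z,T}(x,t)=\frac1{\sqrt{4\pi(T-t)}}\exp\Big(-\frac{(x_3-z)^2}{4(T-t)}\Big),\qquad z\in\R,\ t<T .
$$

\section{A Key Lemma}\label{S3}

This section shows that a bound for the third components by the vertical integral $m$ implies a scale-invariant bound for the whole solution.

\begin{lem}\label{key}
Suppose that there are $C_1>0$ and $g\in L^q(t_*,0)$, $q>4$, such that
\begin{equation}\label{hyp}
a(t)\leqslant g(t)+C_1m(t)\qquad\text{for a.e. }t\in(t_*,0).
\end{equation}
Then for some $t_1\in(t_*,0)$,
\begin{equation}\label{concl}
\sup_{t_1<t<0}\|\bm V(t)\|_{\infty,2}^2+\sup_{z\in\R}\int_{t_1}^0\!\int_{\R^3}|\nabla\bm V|^2\,\Phi_{z,0}\dd x\dd t<\infty .
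\end{equation}
\end{lem}

For $t_*<t_1<T\leqslant0$ and $j\geqslant0$, put
$$
r_j=2^{-j}\sqrt{T-t_1},\qquad I_j=(T-r_j^2,\,T-r_{j+1}^2].
$$
Following the dyadic sums of \cite{WWZ,CQZ}, we define for a function $y$ of time
$$
[y]_T=\sum_{j=0}^\infty r_j^{-1/2}\|y\|_{L^2(I_j)} .
$$
Since $r_0\leqslant1$, H\"older's inequality gives
\begin{equation}\label{hold}
r_j^{-1/2}\|y\|_{L^2(I_j)}\leqslant\|y\|_{L^4(I_j)},\qquad[y]_T\leqslant C_q\|y\|_{L^q(t_1,T)}\quad(4<q\leqslant\infty).
\end{equation}

\subsection{Estimates for the energy flux}

The first estimate is a quantitative form of the energy argument in \cite{CW,WWZ,CQZ}. What matters for us is the single exponential.

\begin{lem}\label{flux}
There are absolute constants $\delta,C_0>0$ such that, if
\begin{equation}\label{small}
\|a\|_{L^4(t_1,0)}+\|\phi\|_{L^1(t_1,0)}\leqslant\delta,
\end{equation}
then for all $z\in\R$ and $t_1<t<T\leqslant0$,
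$$
\int|\bm V(t)|^2\Phi_{z,T}\dd x+2\int_{t_1}^t\!\int|\nabla\bm V|^2\Phi_{z,T}\dd x\dd s\leqslant C_0\big(1+\|\bm V(t_1)\|_{\infty,2}^2\big)e^{C_0[a]_T}.
$$
\end{lem}

\begin{proof}
Fix $T$ and write $\Phi_z=\Phi_{z,T}$. Since $(\partial_t+\Delta)\Phi_z=0$ and $\Phi_z$ does not depend on $x'$, \eqref{forced} yields
\begin{equation}\label{id}
\frac{\rm d}{{\rm d}t}\int|\bm V|^2\Phi_z\dd x+2\int|\nabla\bm V|^2\Phi_z\dd x=J_z(t)+2\int\bm f\cdot\bm V\,\Phi_z\dd x,
\end{equation}
where
$$
J_z=\int\big((|\bm V|^2+2\Pi)v_3-2(\bm v\cdot\bm h)h_3\big)\partial_3\Phi_z\dd x .
$$
Define
\begin{align*}
E_j&=1+\sup_z\int\big(|\bm V|^2\Phi_z\big)(x,T-r_j^2)\dd x,\\
X_j&=1+\sup_z\sup_{t\in I_j}\Big(\int|\bm V(t)|^2\Phi_z\dd x+2\int_{T-r_j^2}^t\int|\nabla\bm V|^2\Phi_z\dd x\dd s\Big).
\end{align*}
These numbers are finite, $E_{j+1}\leqslant X_j$, and $E_0\leqslant1+\|\bm V(t_1)\|_{\infty,2}^2$. We claim that
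\begin{equation}\label{J}
\int_{I_j}|J_z|\dd t\leqslant Cr_j^{-1/2}\|a\|_{L^2(I_j)}X_j
\end{equation}
with an absolute constant $C$.

Both sides of \eqref{J} are invariant under the scaling $\bm V\mapsto\lambda\bm V(\lambda x,\lambda^2t)$, so we may assume $r_j=1$. Then $\frac14\leqslant T-t\leqslant1$ on $I_j$. For $k\in\mathbb Z$ let $S_k=\R^2\times(k,k+1)$. The weight $\Phi_k$ is bounded below on $S_k\times I_j$ by an absolute constant, so
\begin{equation}\label{slab}
\sup_{t\in I_j}\|\bm V(t)\|_{L^2(S_k)}^2+\int_{I_j}\|\nabla\bm V\|_{L^2(S_k)}^2\dd t\leqslant CX_j .
\end{equation}
By Sobolev's inequality, $\|\bm V\|_{L^{8/3}(S_k)}^2\leqslant C\|\bm V\|_{L^2(S_k)}^{5/4}\|\bm V\|_{H^1(S_k)}^{3/4}$. Therefore
\begin{equation}\label{V2}
\big\||\bm V|^2\big\|_{L^2(I_j;L^{4/3}(S_k))}\leqslant CX_j .
\end{equation}

Write $\Pi=\sum_l\Pi_l$, where $\Pi_l$ is generated by the restriction of $\bm v\otimes\bm v-\bm h\otimes\bm h$ to $S_l$. If $|l-k|\leqslant1$, we bound $\Pi_l$ on $S_k$ by the Calder\'on--Zygmund inequality and \eqref{V2}. If $|l-k|\geqslant2$, we use that the kernel is bounded by $C|x|^{-3}$, whose norm in $L^{4/3}(\R^2_{x'})$ equals $C|x_3|^{-3/2}$. Minkowski's inequality and \eqref{slab} then give
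$$
\|\Pi_l(t)\|_{L^{4/3}(S_k)}\leqslant C|l-k|^{-3/2}\|\bm V(t)\|_{L^2(S_l)}^2\leqslant C|l-k|^{-3/2}X_j .
$$
Summing over $l$, we see that \eqref{V2} also holds with $\Pi$ in place of $|\bm V|^2$.

On $S_k\times I_j$ we have $|\partial_3\Phi_z|\leqslant Ce^{-|k-z|}$, and $\|v_3\|_{L^4(S_k)}+\|h_3\|_{L^4(S_k)}\leqslant a$. H\"older's inequality and summation over $k$ now prove \eqref{J}.

Since $\int\Phi_z\dd x_3=1$, the last term in \eqref{id} is at most $2\phi X_j^{1/2}\leqslant2\phi X_j$ in absolute value on $I_j$. Put
$$
\varepsilon_j=Cr_j^{-1/2}\|a\|_{L^2(I_j)}+2\|\phi\|_{L^1(I_j)},\qquad\Sigma=\sum_j\varepsilon_j\leqslant C[a]_T+2\delta .
$$
By \eqref{hold} and \eqref{small}, $\varepsilon_j\leqslant\frac12$ when $\delta$ is small. Integrating \eqref{id} gives $X_j\leqslant E_j+\varepsilon_jX_j$, and so
$$
E_{j+1}\leqslant X_j\leqslant(1+2\varepsilon_j)E_j .
$$
Thus $X_j\leqslant E_0e^{2\Sigma}$ for all $j$. Finally, integrate \eqref{id} from $t_1$ to $t$ with $z$ fixed. The left-hand side in the lemma is at most
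$$
E_0+\sum_j\varepsilon_jX_j\leqslant E_0(1+\Sigma e^{2\Sigma})\leqslant2E_0e^{3\Sigma}.\qedhere
$$
\end{proof}

\subsection{Estimates for the vertical integral}

The bound \eqref{mL4} does not imply that $[m]_T$ is finite. We use instead that the nonlinearity, measured in $L^1$ in the vertical variable, is almost controlled by $D(t)$. The loss is a logarithm of Brezis--Gallou\"et type \cite{BG}.

\begin{lem}\label{vert}
There is an absolute constant $C_2$ with the following property. If $t_*<t_1<T\leqslant0$, $N\geqslant e^8$ and $\|\bm V(t)\|_{\infty,2}^2\leqslant N$ for $t_1\leqslant t<T$, then
$$
[m]_T\leqslant C_2\Big(m(t_1)+\|\phi\|_{L^1(t_1,T)}+\log N\int_{t_1}^TD\dd t\Big).
$$
\end{lem}

\begin{proof}
We write \eqref{forced} as
$$
\partial_t\bm V-\Delta\bm V+\mathbb P\,\nabla\cdot\mathcal Q(\bm V)=\bm f,
$$
where $\mathcal Q$ is a homogeneous quadratic map with constant coefficients and $\mathbb P$ acts on each of the two equations.

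Let $\varepsilon\in(0,1)$ be an absolute constant to be fixed below. For $t_1<s<T$ define
$$
\Lambda(s)=\frac\varepsilon{\sqrt{T-s}},\qquad\bm W=\Big(1-\frac\Lambda{|\bm V|}\Big)_+\bm V .
$$
Then $|\bm W|=(|\bm V|-\Lambda)_+$, $|\bm V-\bm W|\leqslant\Lambda$ and $|\nabla\bm W|\leqslant|\nabla\bm V|$. Consequently
\begin{equation}\label{split}
|\mathcal Q(\bm V)-\mathcal Q(\bm W)|\leqslant C\Lambda|\bm V|,\qquad|\nabla\cdot\mathcal Q(\bm W)|\leqslant C|\bm W||\nabla\bm V| .
\end{equation}
By \eqref{Oseen}, $\|\nabla K_\sigma\|_1\leqslant C\sigma^{-1/2}$. Hence for $s<t<T$,
\begin{equation}\label{low}
\big\|e^{(t-s)\Delta}\mathbb P\,\nabla\cdot\big(\mathcal Q(\bm V)-\mathcal Q(\bm W)\big)(s)\big\|_{1,4}\leqslant C\varepsilon(t-s)^{-\frac12}(T-s)^{-\frac12}m(s).
\end{equation}

For the other part, set $\ell=\log N\geqslant8$, and define $\gamma$ and $\kappa$ by
$$
\frac1\gamma=\frac12+\frac1\ell,\qquad\frac1\kappa=\frac34-\frac1\ell .
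$$
In each horizontal plane the set $\{\bm W\neq0\}$ has area at most $N\Lambda^{-2}$. Lemma \ref{A4} and the identity $N^{1/\ell}=e$ give
$$
\|\bm W(\cdot,x_3,s)\|_{L^\ell(\R^2)}\leqslant e\,\varepsilon^{-\frac14}\ell\,(T-s)^{\frac1\ell}\|\nabla\bm V(\cdot,x_3,s)\|_{L^2(\R^2)} .
$$
By \eqref{split}, H\"older's inequality in $x'$ and integration in $x_3$,
$$
\|\nabla\cdot\mathcal Q(\bm W)(s)\|_{1,\gamma}\leqslant C\varepsilon^{-\frac14}\ell\,(T-s)^{\frac1\ell}D(s).
$$
Since $\frac58\leqslant\frac1\kappa\leqslant\frac34$, \eqref{Oseen} gives, uniformly in $\ell$,
$$
\|K_\sigma\|_{1,\kappa}\leqslant C\int_\R(\sqrt\sigma+|x_3|)^{-3+\frac2\kappa}\dd x_3\leqslant C\sigma^{-\frac14-\frac1\ell}.
$$
We apply Young's inequality with $\frac1\kappa+\frac1\gamma=1+\frac14$. As $t-s\leqslant T-s$ and $\frac1\ell\leqslant\frac18$, we obtain
\begin{equation}\label{high}
\big\|e^{(t-s)\Delta}\mathbb P\,\nabla\cdot\mathcal Q(\bm W)(s)\big\|_{1,4}\leqslant C\varepsilon^{-\frac14}\ell\,(t-s)^{-\frac38}(T-s)^{\frac18}D(s).
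\end{equation}

The heat semigroup is a contraction for $\|\cdot\|_{1,4}$. Duhamel's formula, \eqref{low} and \eqref{high} therefore yield
$$
m\leqslant m(t_1)+\|\phi\|_{L^1(t_1,T)}+C\varepsilon\,\mathcal K_1m+C\varepsilon^{-\frac14}\ell\,\mathcal K_2D\qquad\text{on }(t_1,T),
$$
with the operators $\mathcal K_1,\mathcal K_2$ of Lemma \ref{A5}.

Let $m_n$ be equal to $m$ on $I_0\cup\dots\cup I_n$ and to zero elsewhere. Then $[m_n]_T<\infty$, and $\mathcal K_1m=\mathcal K_1m_n$ on that union. By \eqref{hold} and Lemma \ref{A5},
$$
[m_n]_T\leqslant C\big(m(t_1)+\|\phi\|_{L^1(t_1,T)}\big)+C\varepsilon[m_n]_T+C\varepsilon^{-\frac14}\ell\int_{t_1}^TD\dd t .
$$
Fix $\varepsilon$ with $C\varepsilon\leqslant\frac12$, absorb the second term on the right, and let $n\to\infty$.
\end{proof}

\subsection{The proof of Lemma \ref{key}}

\begin{proof}
By \eqref{hyp} and \eqref{mL4}, $a\in L^4(t_*,0)$. We can therefore fix $t_1\in(t_*,0)$ such that \eqref{small} holds and
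$$
C_0C_1C_2\int_{t_1}^0D\dd t\leqslant\frac12 .
$$
Below, $C$ may depend on $t_1$ and on the solution, but not on $T$ or $N$.

Let $T$ and $N$ satisfy the assumptions of Lemma \ref{vert}. That lemma, \eqref{hyp} and \eqref{hold} give
$$
C_0[a]_T\leqslant C+\tfrac12\log N .
$$
By Lemma \ref{flux}, for all $z\in\R$ and $t\in(t_1,T)$,
\begin{equation}\label{sqrt}
\int|\bm V(t)|^2\Phi_{z,T}\dd x+2\int_{t_1}^t\!\int|\nabla\bm V|^2\Phi_{z,T}\dd x\dd s\leqslant C\sqrt N .
\end{equation}

Now fix $T'\in(t_1,0)$ and take
$$
N=e^8+\sup_{t_1\leqslant t\leqslant T'}\|\bm V(t)\|_{\infty,2}^2,
$$
which is finite by Lemma \ref{loc}. For $T\in(t_1,T']$, let $t\uparrow T$ in \eqref{sqrt}. Since $\bm V$ is continuous, we get $\|\bm V(T)\|_{\infty,2}^2\leqslant C\sqrt N$. Hence $N\leqslant e^8+C\sqrt N$, so $N$ is bounded independently of $T'$. This bounds the first term in \eqref{concl}. We may then use \eqref{sqrt} with $T=0$, which bounds the second.
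\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{S4}

We begin with the estimate along field lines. Its constant does not depend on the horizontal components of the field $\bm\beta$.

\begin{lem}\label{lines}
Let $U=U(\rho)$ with $\rho\leqslant1$. Let $w,F$ be smooth functions and $\bm\beta,\bm k$ smooth vector fields on $\overline U$ such that
$$
\bm\beta\cdot\nabla w=F+\nabla\cdot\bm k,\qquad\nabla\cdot\bm\beta=0,\qquad|\beta_3|\geqslant c>0 .
$$
Assume that $|w|\leqslant L$ near $\partial U$. Then, with all norms taken over $U$ and an absolute constant $C$,
$$
\|w\|_{\infty,4}\leqslant C\Big(L+c^{-1}\|F\|_{1,4}+c^{-1}\|\bm k\|_\infty+c^{-\frac12}\|\bm k\|_\infty^{\frac12}\|\nabla w\|_{1,2}^{\frac12}\Big).
$$
\end{lem}

\begin{proof}
Let $G(s)=(|s|-L)_+^4$ and $Y=\|(|w|-L)_+\|_{\infty,4}$. Multiplying the equation by $G'(w)$, we find
$$
\nabla\cdot\big(G(w)\bm\beta-G'(w)\bm k\big)=G'(w)F-G''(w)\,\bm k\cdot\nabla w .
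$$
The field on the left vanishes near $\partial U$. Integration over $U\cap\{x_3<z\}$ gives
$$
\int_{\{x_3=z\}}\beta_3G(w)\dd x'=\int_{\{x_3=z\}}G'(w)k_3\dd x'+\int_{\{x_3<z\}}\big(G'(w)F-G''(w)\,\bm k\cdot\nabla w\big)\dd x .
$$
The function $\beta_3$ has one sign in $U$. Apply H\"older's inequality in each horizontal plane and take the supremum over $z$. The result is
$$
cY^4\leqslant CY^3\big(\|\bm k\|_\infty+\|F\|_{1,4}\big)+CY^2\|\bm k\|_\infty\|\nabla w\|_{1,2},
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $(0,0)$ is singular, and apply Lemma \ref{loc}. The hypothesis \eqref{H1} holds in $U\times(t_*,0)$. We show that the point $(x_0,0)$ is regular, which is a contradiction.

For almost every $t$, apply Lemma \ref{lines} to \eqref{ind} with $w=u_3$, $\bm\beta=\bm b$ and $\bm k=0$. By Lemma \ref{loc}(3), the constant $L$ can be chosen independently of $t$. The fields $\bm V$ and $(\bm u,\bm b)$ agree in $U'$ and are uniformly bounded in $U\setminus U'$. Since also $|b_3|\leqslant M$, we get
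$$
a(t)\leqslant C\big(1+\|(\partial_tb_3-\Delta b_3)(t)\|_{L^q(U)}\big)+Cc^{-1}M\,m(t).
$$
This is \eqref{hyp}, so \eqref{concl} holds.

Let $z$ be the third coordinate of $x_0$, and put $H_r=\{x\in\R^3:|x_3-z|<r\}$ for $r^2<|t_1|$. By \eqref{concl} and Ladyzhenskaya's inequality in each plane,
\begin{equation}\label{L4}
\int_{H_r}|\bm V(t)|^4\dd x\leqslant C\int_{H_r}|\nabla\bm V(t)|^2\dd x,\qquad t_1<t<0 .
\end{equation}
On $H_r\times(-r^2,0)$ the function $\int_{z-2r}^{z+2r}\Phi_{y,0}\dd y$ is bounded below by a positive absolute constant. Integrating the second bound in \eqref{concl} over these centres $y$, and using \eqref{L4}, we obtain
$$
\int_{-r^2}^0\int_{H_r}|\bm V|^4\dd x\dd t\leqslant Cr .
$$

Fix $\theta\in(0,1)$. On $H_r\times(-r^2,-\theta r^2)$ we have $\Phi_{z,0}\geqslant c_\theta/r$ with $c_\theta>0$. Hence
$$
\int_{-r^2}^{-\theta r^2}\!\int_{H_r}|\bm V|^4\dd x\dd t\leqslant C_\theta\,r\int_{-r^2}^0\int|\nabla\bm V|^2\Phi_{z,0}\dd x\dd t=o(r)\qquad(r\to0).
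$$
For small $r$ we have $B(x_0,r)\subset U'$. H\"older's inequality on the two time intervals gives
$$
r^{-2}\int_{Q((x_0,0),r)}|\bm u|^3\dd x\dd t\leqslant Cr^{-2}\Big(r^{\frac54}\,o(r^{\frac34})+(\theta r^5)^{\frac14}r^{\frac34}\Big)=o(1)+C\theta^{\frac14}.
$$
As $\theta$ is arbitrary, the left-hand side tends to zero with $r$. By Lemma \ref{A2}, $(x_0,0)$ is regular.
\end{proof}

The second half of the next proof is an anisotropic version of the known criteria in terms of the pair $u_3,\omega_3$ \cite{PP,Zh}. It uses the horizontal Biot--Savart law, as in \cite{CZ}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $(0,0)$ is singular, and apply Lemma \ref{loc}, now with $\bm h=0$. The third component of the vorticity equation is
$$
\bm\omega\cdot\nabla u_3=\partial_t\omega_3+\bm u\cdot\nabla\omega_3-\nabla\cdot\nabla\omega_3 .
$$
Lemma \ref{lines} with $w=u_3$, $\bm\beta=\bm\omega$ and $\bm k=-\nabla\omega_3$ gives, for almost every $t$,
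$$
a(t)\leqslant C\big(1+\|\partial_t\omega_3(t)\|_{L^4(U)}+m(t)+D(t)^{\frac14}\big).
$$
By \eqref{H2} and \eqref{mL4}, $a\in L^4(t_*,0)$.

Put $\bm\zeta=\nabla\times\bm v$. Its third component is bounded on $\R^3\times(t_*,0)$ and supported in $\overline U$. From \eqref{forced},
\begin{equation}\label{ens}
\frac12\frac{\rm d}{{\rm d}t}\|\bm\zeta\|_2^2+\|\nabla\bm\zeta\|_2^2\leqslant\sum_{i,j=1}^3\int\zeta_i\zeta_j\,\partial_iv_j\dd x+\phi\|\bm\zeta\|_2 .
\end{equation}
The terms with $i=3$ or $j=3$ contain the factor $\zeta_3$. They are bounded by $C\|\bm\zeta\|_2\|\nabla\bm v\|_2=C\|\bm\zeta\|_2^2$.

For the other terms, let $\Delta'=\partial_1^2+\partial_2^2$. Since $\nabla\cdot\bm v=0$,
$$
\Delta'v_1=-\partial_1\partial_3v_3-\partial_2\zeta_3,\qquad\Delta'v_2=-\partial_2\partial_3v_3+\partial_1\zeta_3 .
$$
The operators $\mathcal T_{ij}=\partial_i\partial_j(\Delta')^{-1}$, $i,j\in\{1,2\}$, are bounded on $L^4(\R^2)$. For $i=1,2$ we have
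$$
\partial_iv_1=-\partial_3\mathcal T_{i1}v_3-\mathcal T_{i2}\zeta_3,\qquad\partial_iv_2=-\partial_3\mathcal T_{i2}v_3+\mathcal T_{i1}\zeta_3 .
$$
Integrating by parts in $x_3$ and using \eqref{Lad}, we get
\begin{align*}
\sum_{i,j=1}^2\int\zeta_i\zeta_j\,\partial_iv_j\dd x
&\leqslant C\big(\|v_3\|_{\infty,4}\|\partial_3\bm\zeta\|_2+\|\zeta_3\|_{\infty,4}\|\bm\zeta\|_2\big)\|\bm\zeta\|_{2,4}\\
&\leqslant Ca\|\bm\zeta\|_2^{\frac12}\|\nabla\bm\zeta\|_2^{\frac32}+C\|\bm\zeta\|_2^{\frac32}\|\nabla\bm\zeta\|_2^{\frac12}\\
&\leqslant\|\nabla\bm\zeta\|_2^2+C(1+a^4)\|\bm\zeta\|_2^2 .
\end{align*}
Thus \eqref{ens} becomes
$$
\frac{\rm d}{{\rm d}t}\|\bm\zeta\|_2^2\leqslant C(1+a^4+\phi)\big(1+\|\bm\zeta\|_2^2\big).
$$
By Gronwall's inequality $\bm\zeta\in L^\infty(t_*,0;L^2)$, and hence $\bm v\in L^\infty(t_*,0;L^6)$. For small $r$ it follows that
$$
r^{-2}\int_{Q((x_0,0),r)}|\bm u|^3\dd x\dd t\leqslant Cr^{\frac32}.
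$$
By Lemma \ref{A2}, $(x_0,0)$ is regular, which contradicts Lemma \ref{loc}(1).
\end{proof}

\appendix
\section{}

In the first three lemmas, $(\bm u,\bm b,\pi)$ is a suitable weak solution of \eqref{MHD} in $Q(1)$, and $z_0\in B(0,1)\times(-1,0]$.

\begin{lem}[{\cite{HX2}, \cite[Theorems 1.1 and 1.4]{Vy}}]\label{A1}
The singular set $\mathcal S$ is relatively closed in $B(0,1)\times(-1,0]$ and has zero one-dimensional Hausdorff measure. The fields $\bm u,\bm b$ are bounded on compact subsets of its complement.
\end{lem}

\begin{lem}[{\cite[Theorem 1.1]{WZ}}]\label{A2}
There is an absolute constant $\varepsilon_1>0$ such that $z_0$ is regular whenever
$$
\limsup_{r\to0}\,r^{-2}\int_{Q(z_0,r)}|\bm u|^3\dd x\dd t<\varepsilon_1 .
$$
\end{lem}

The next statement is the usual interior regularity of bounded solutions, which goes back to J. Serrin \cite{Se}.

\begin{lem}\label{A3}
Suppose that $\bm u,\bm b$ are bounded in $Q(z_0,r)\subset Q(1)$. Then $\bm u,\bm b$ and all their spatial derivatives are continuous on $\overline{Q(z_0,r/2)}$. In that cylinder, $\pi,\partial_t\bm u,\partial_t\bm b\in L^{3/2}_tC^k_x$ for every $k$.
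\end{lem}

\begin{proof}
Let $\mathcal C^\alpha=B^\alpha_{\infty,\infty}$. Suppose that $\bm u,\bm b$ are bounded and belong to $L^\infty_t\mathcal C^\alpha_x$ in some cylinder, where $\alpha\geqslant0$. Take a spatial cutoff $\eta$ equal to one on a slightly smaller ball, and write $\pi=\pi_0+\pi_h$ with
$$
\pi_0=\sum_{i,j}\mathcal R_i\mathcal R_j\big(\eta(u_iu_j-b_ib_j)\big)\in L^\infty_t(\mathcal C^\alpha_x\cap L^2_x).
$$
The function $\pi_h\in L^{3/2}$ is harmonic in $x$ on the smaller ball, so locally it belongs to $L^{3/2}_tC^k_x$ for all $k$.

Thus $\bm u$ and $\bm b$ solve heat equations whose right-hand sides lie locally in $L^\infty_t\mathcal C^{\alpha-1}_x+L^{3/2}_tC^k_x$. After multiplication by a cutoff, Duhamel's formula gives $\bm u,\bm b\in L^\infty_t\mathcal C^{\alpha+1/2}_x$ in a smaller cylinder. Starting from $\alpha=0$ and iterating, we bound all spatial derivatives and obtain the assertion on $\pi$. The equations then give the assertion on the time derivatives, and hence continuity in time.
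\end{proof}

\begin{lem}\label{A4}
Let $\psi\geqslant0$ be a compactly supported Lipschitz function on $\R^2$, and suppose that $\{\psi>0\}$ has area at most $S$. Then for $2\leqslant\ell<\infty$,
$$
\|\psi\|_{L^\ell(\R^2)}\leqslant\ell\,S^{1/\ell}\|\nabla\psi\|_{L^2(\R^2)} .
$$
\end{lem}

\begin{proof}
Apply the inequality $\|f\|_{L^2(\R^2)}\leqslant\|\nabla f\|_{L^1(\R^2)}$ to $f=\psi^{\ell/2}$. By H\"older's inequality,
$$
\|\psi\|_{L^\ell}^{\ell/2}\leqslant\frac\ell2\,\|\psi\|_{L^\ell}^{\ell/2-1}\|\nabla\psi\|_{L^2}\,S^{1/\ell}.\qedhere
$$
\end{proof}

\begin{lem}\label{A5}
With the notation of Section \ref{S3}, define for $y\geqslant0$ and $t\in(t_1,T)$
\begin{align*}
\mathcal K_1y(t)&=\int_{t_1}^t(t-s)^{-\frac12}(T-s)^{-\frac12}y(s)\dd s,\\
\mathcal K_2y(t)&=\int_{t_1}^t(t-s)^{-\frac38}(T-s)^{\frac18}y(s)\dd s .
\end{align*}
Then $[\mathcal K_1y]_T\leqslant C[y]_T$ and $[\mathcal K_2y]_T\leqslant C\|y\|_{L^1(t_1,T)}$, where $C$ is absolute.
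\end{lem}

\begin{proof}
By the triangle inequality we may assume that $y$ is supported in one interval $I_i$. There $T-s$ is comparable to $r_i^2$. Both $\mathcal K_1y$ and $\mathcal K_2y$ vanish on $I_j$ for $j<i$. For $j=i$ and $j=i+1$, Young's inequality gives
$$
\|\mathcal K_1y\|_{L^2(I_j)}\leqslant C\|y\|_{L^2},\qquad\|\mathcal K_2y\|_{L^2(I_j)}\leqslant Cr_i^{1/2}\|y\|_{L^1}.
$$
If $t\in I_j$ with $j\geqslant i+2$ and $s\in I_i$, then $t-s\geqslant\frac3{16}r_i^2$. Hence
$$
\mathcal K_1y(t)\leqslant Cr_i^{-1}\|y\|_{L^2},\qquad\mathcal K_2y(t)\leqslant Cr_i^{-1/2}\|y\|_{L^1}.
$$
Since $\sum_{j\geqslant i}r_j^{-1/2}|I_j|^{1/2}\leqslant Cr_i^{1/2}$, summation over $j$ proves both estimates.
\end{proof}

\end{document}
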